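# Stability and Second-Order Convergence of the Johansen–Colella Embedded Boundary Method for the Neumann and Dirichlet Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Cartesian grid embedded boundary method of Johansen and Colella (1998) is stable and second-order accurate on smooth planar domains, with constants that do not depend on how the grid cuts the boundary. The method is nonsymmetric, does not produce an M-matrix, keeps arbitrarily small cells, and has no parameter to tune. The analysis has three stages. First, we write the scheme as a shifted boundary method with a fixed penalty. Next, we show that an explicit scaling of the equations in triangular cells makes it coercive. Finally, we localize the energy estimate to obtain stability in the maximum norm. It follows that the error is $O(h^2)$ in the maximum norm and in a discrete $H^1$-norm, for both Neumann and Dirichlet conditions. For the Dirichlet problem we also prove third-order accuracy at the boundary and pointwise second-order accuracy of gradients. For the heat equation, every A-stable one-step method is unconditionally stable.

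## 1. Introduction

This article gives a convergence theory for one of the standard methods for elliptic problems on unfitted grids, the finite volume scheme of Johansen and Colella [16].

A central aim of unfitted discretizations is to obtain the accuracy of a body-fitted method, for Neumann as well as Dirichlet conditions, from a minimum of geometric information. CutFEM [5] integrates over cut elements and adds a stabilization. The Shifted Boundary Method (SBM) [18] and $\phi$-FEM [10] avoid such integration, but their analysis is harder. Collins, Li, Lozinski and Scovazzi [7] recently introduced the Gap-SBM, which needs only distance vectors, lengths and areas. They proved optimal $H^1$ and $L^2$ estimates for its symmetric version, with linear elements in two dimensions. Other corrected Neumann conditions have since been analyzed in [2, 6].

The stability proofs for Nitsche-type methods of this kind rely on features built into the formulation: a large penalty [7], a skew-symmetric boundary term [8], or a shift that is small compared with the mesh size [1, 6]. The classical proofs for finite differences on curved domains rely on the signs of the matrix entries [4], and some later schemes are symmetric by design [11].

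The Johansen–Colella method has none of these features. Like the Gap-SBM, it uses only elementary geometric quantities. It is also locally conservative, and it keeps one unknown in every cut cell, however small. It underlies solvers for the heat equation [19, 20], the Navier–Stokes equations [21] and Stefan problems [17]. Its accuracy has been justified by truncation errors, a formal potential-theoretic argument and computations [16, 20]. The stability of schemes in this family is checked by computing eigenvalues for particular geometries [9]. To our knowledge, neither convergence nor solvability has been proved on general curved domains.

We prove the following results in two dimensions, the setting of [16]. They hold for variable coefficients and uniformly in the position of the grid.

1. The matrix is positive definite after a bounded, explicit row scaling (Theorem 1).
2. The scheme satisfies a maximum-norm stability estimate, which makes the potential-theoretic argument rigorous (Theorem 3).
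3. For smooth solutions the error is $O(h^2)$ in a discrete $H^1$-norm and in the maximum norm, with no logarithmic factor (Theorems 2 and 4).
4. For the Dirichlet problem the error has the form $h^2u_2+O(h^3)$, where $u_2$ vanishes on the boundary (Theorem 4).
5. The spectrum lies in a fixed sector of the stable half-plane (Theorem 5).

The key observation is that the Dirichlet flux of [16] is a Nitsche flux with a shifted boundary value. The shift is comparable to the mesh size and the penalty is fixed, so generic inverse inequalities cannot decide stability. Instead, we expand each boundary term in differences across nearby faces. We then show that no face is charged more energy than it supplies. The row scaling makes this possible in the smallest cells. All numerical inequalities in the proof can be checked by hand.

Section 2 describes the method, and Section 3 rewrites it in variational form. Section 4 contains the stability and error analysis. Section 5 treats the heat equation.

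## 2. Preliminaries on the embedded boundary method

### 2.1. Cut cells and the polygonal boundary

Let $\Omega\subset\mathbb R^2$ be bounded and connected, with smooth boundary $\Gamma$ and outward normal $\mathbf n$. We consider

$$
-\nabla\cdot(\kappa\nabla u)=f\ \text{ in }\Omega,\qquad u=u_D\ \text{ on }\Gamma_D,\qquad \kappa\nabla u\cdot\mathbf n=h_N\ \text{ on }\Gamma_N. \tag{1}
$$

The coefficient $\kappa$ is smooth and positive on $\mathbb R^2$. Each component of $\Gamma$ belongs to either $\Gamma_D$ or $\Gamma_N$, and one of these sets may be empty.

Take a square grid of spacing $h\le h_0$, in any position such that no vertex lies exactly on $\Gamma$. The positive constants $h_0$, $C$ and $\epsilon$ depend only on $\Omega$ and $\kappa$, unless stated otherwise.

A side of a cell is called a *face*. It is *full* if both endpoints are in $\Omega$, and *partial* if exactly one is. On each partial face $e$ we choose a point of $\Gamma$ and retain the segment joining it to the inside endpoint. This segment has length $\alpha_eh$ and midpoint $\mathbf x_e$, and $\alpha_e$ is the *aperture*. For a full face, $\alpha_e=1$ and $\mathbf x_e$ is the center.

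A cell is *full* if its four vertices are in $\Omega$, and *cut* if one, two or three are. On a block with a fixed number of cells, with lengths measured in units of $h$, the signed distance to $\Gamma$ is affine up to $O(h)$. Hence a cut cell $T$ has exactly two partial faces. The chord $\gamma_T$ joining their chosen points bounds a control volume $K_T$, which is a *triangle*, a *trapezoid* or a *pentagon*. For full cells $K_T=T$. Full cells, trapezoids and pentagons are called *regular*.

Let $\mathbf b_T$ be the midpoint of $\gamma_T$, and let $\boldsymbol\nu_T$ be its unit normal pointing into $K_T$. The normal line through $\mathbf b_T$ meets $\Gamma$ at a nearby point $\mathbf b_T^\Gamma$, and Taylor's formula gives

$$
|\mathbf b_T^\Gamma-\mathbf b_T|+|\boldsymbol\nu_T+\mathbf n(\mathbf b_T^\Gamma)|\le Ch^2. \tag{2}
$$

The chords form closed polygons that follow the components of $\Gamma$ and are locally graphs. We write $\mathcal T_D$ and $\mathcal T_N$ for the cut cells along $\Gamma_D$ and $\Gamma_N$. Let $\ell_Th$ be the longer of the two coordinate projections of $\gamma_T$. Set $\omega_T=\ell_T$ for triangles and $\omega_T=1$ for regular cells.

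### 2.2. The standard position of a cut cell

To put a cut cell in *standard position*, we measure lengths in units of $h$ and place its center at the origin. We then reflect or exchange the axes so that $\boldsymbol\nu_T$ is a positive multiple of $(1,t)$ with $0\le t\le1$. Cells are labeled by their centers $(i,k)$, where $i$ is the column and $k$ the row.

Let $\xi$ be the horizontal distance from $\mathbf b_T$ to the center line of column 1. The normal line crosses the center lines of columns 1 and 2 at heights $y$ and $z=y+t$. With $\ell=\ell_T$, elementary geometry gives the following values.

| Cell | Right aperture | Top aperture | $\xi$ | $y$ |
|---|---|---|---|---|
| triangle | $\ell$ | $t\ell$ | $(1+t\ell)/2$ | $t\xi+(1-\ell)/2$ |
| trapezoid ($\ell=1$) | $1$ | $\alpha\in(t,1)$ | $\alpha+(1-t)/2$ | $t\xi$ |
| pentagon | $1$ | $1$ | $(3-t\ell)/2$ | $t\xi-(1-\ell)/2$ |

In particular, $\alpha_e\le\omega_T$ for every face $e$ of $T$, and

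$$
\tfrac12\le\xi\le\tfrac32,\qquad \tfrac12(3t-1)\le y\le\tfrac12(1+t). \tag{3}
$$

Regular cut cells also satisfy

$$
\xi\ge\tfrac12(1+t),\qquad y\le t\xi,\qquad y\le\tfrac12t(3-t). \tag{4}
$$

For a triangle, $y\le\frac12$ is equivalent to $t\le\ell(1-t^2)$, so that

$$
y\le\tfrac12\quad\Longrightarrow\quad t\le\ell\ \text{ and }\ t<0.62. \tag{5}
$$

### 2.3. The scheme

A grid function $v$ has one value $v_T$ in each full or cut cell. This value is attached to the center of the square, which may lie outside $\Omega$. Let $D_ev$ be the difference of $v$ across $e$ in the positive coordinate direction. For a partial face $e$, let $e'$ be the collinear face that shares its inside endpoint. The face fluxes are

$$
F_e(v)=\kappa(\mathbf x_e)\,\alpha_e\times
\begin{cases}
\frac{1+\alpha_e}{2}D_ev+\frac{1-\alpha_e}{2}D_{e'}v,& e\text{ partial and }e'\text{ full},\\
D_ev,&\text{otherwise}.
\end{cases} \tag{6}
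$$

Now let $T\in\mathcal T_D$ be in standard position. Let $v^{(1)}$ and $v^{(2)}$ be the values at $(1,y)$ and $(2,z)$ obtained by quadratic interpolation along the two columns. Let $d_1<d_2$ be the distances from these points to the point $\hat{\mathbf b}_T$ at which a Dirichlet value $g_T$ is imposed. Set

$$
A=\frac{d_2}{d_1},\qquad B=\frac{d_1}{d_2},\qquad s_T=A-B,\qquad q_T(v)=Av^{(1)}-Bv^{(2)}. \tag{7}
$$

The parabola through $g_T$, $v^{(1)}$ and $v^{(2)}$ has slope $(q_T(v)-s_Tg_T)/(d_2-d_1)$ at $\hat{\mathbf b}_T$. Moreover, $|\gamma_T|=\ell_T(d_2-d_1)$. With $\kappa_T=\kappa(\mathbf b_T)$, define the matrix $M$ by

$$
\sum_T(Mv)_Tw_T=m_h(v,w):=\sum_eF_e(v)D_ew+\sum_{T\in\mathcal T_D}\kappa_T\ell_T\,q_T(v)\,w_T.
$$

The scheme balances the fluxes on every control volume. Equivalently, for all $w$,

$$
m_h(u_h,w)=\sum_T|K_T|f_Tw_T+\sum_{T\in\mathcal T_D}\kappa_T\ell_Ts_Tg_Tw_T+\sum_{T\in\mathcal T_N}|\gamma_T|\,h_N(\mathbf b_T^\Gamma)\,w_T. \tag{8}
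$$

Here $f_T$ is the value of $f$ at the point of $\overline\Omega$ nearest to the centroid of $K_T$. If $\Gamma_D=\emptyset$, we subtract from $f_T$ the constant that makes the right-hand side vanish for $w=1$.

**Remark 1.** Two conventions make the scheme unambiguous on every grid. First, (6) omits the interpolation when $e'$ is not full. Second, each quadratic interpolation uses the three nearest cells of its column. When $z>3/2$ we also allow rows $0,1,2$.

**Remark 2.** The original method has $\hat{\mathbf b}_T=\mathbf b_T$. We also allow $\hat{\mathbf b}_T=\mathbf b_T^\Gamma$, which is a boundary value correction in the spirit of [3, 18]. We extend $u$ outside $\Omega$ with the same smoothness and define the data error

$$
\delta_h=\max_{T\in\mathcal T_D}|g_T-u(\hat{\mathbf b}_T)|.
$$

With $g_T=u_D(\mathbf b_T^\Gamma)$, one has $\delta_h=O(h^2)$ for the first choice and $\delta_h=0$ for the second.

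## 3. The scheme as a shifted boundary method

Let $\mathsf Sv=(d_2v^{(1)}-d_1v^{(2)})/(d_2-d_1)$ be the linear extrapolation of $v$ to $\hat{\mathbf b}_T$. Then

$$
q_T(v)-s_Tg_T=\big(v^{(2)}-v^{(1)}\big)+s_T\,(\mathsf Sv-g_T).
$$

The Dirichlet flux is thus a normal difference plus a penalty on the shifted value. There is no adjoint term. For $\hat{\mathbf b}_T=\mathbf b_T$ we have

$$
B=\frac{\xi}{1+\xi}\in\Big[\frac13,\frac35\Big],\qquad s_T=\frac1B-B\in\Big[\frac{16}{15},\frac83\Big].
$$

The other choice changes these numbers by $O(h)$. As in [7], the natural norm is

$$
|||v|||^2=\sum_e\alpha_e(D_ev)^2+\sum_{T\in\mathcal T_D}\ell_Tv_T^2,
$$

a discrete form of $|v|_{1,\Omega}^2+h^{-1}\|v\|_{0,\Gamma_D}^2$. It is a seminorm if $\Gamma_D=\emptyset$.

**Lemma 1 (local structure).**

(a) *A partial face $e$ has a partial neighbor $e'$ exactly when $e$ and $e'$ belong to two triangles that share their other face. Such triangles, called paired, have $t=O(h)$.*

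(b) *The six cells used by $q_T$ are regular.*

(c) *Two regular cells at distance $O(h)$ are joined by a path crossing $O(1)$ faces, all of them full. Every cut cell is within $3h$ of a cut cell with $\ell\ge1/3$.*

**Proof.** (a) Suppose that a vertex is inside and its two neighbors on one grid line are outside. Then $\Gamma$ is parallel to that line up to $O(h)$. The three adjacent vertices on one side of the line are therefore outside, which produces the two triangles. The converse is immediate.

(b) Use the standard position, and let $\mathbf p=(\frac12,\frac12)$ and $L(\mathbf x)=(1,t)\cdot(\mathbf x-\mathbf b_T)$. For small $h$, a nearby vertex with $L\ge1/9$ is inside. We have $L(\mathbf p)=t\ell$ for a triangle and $L(\mathbf p)\ge t$ otherwise.

The cell $(1,0)$ has the inside vertices $\mathbf p$ and $\mathbf p+(1,0)$. For any other cell $(i,k)$ of the stencil, it suffices to check $L\ge1/9$ at the lower right vertex, where $L=L(\mathbf p)+i+t(k-1)$. This is clear if $k\ge0$. Row $k=-1$ is used only if $y\le\frac12$. In that case $L\ge1-t\ge\frac13$ for regular $T$ by (3), and $L\ge(1-t)^2\ge\frac19$ for a triangle by (5).

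(c) Starting from a regular cut cell in standard position, a path to the right crosses only full faces and moves away from $\Gamma$ at a fixed rate. Once two such paths are a few cells deep, they can be joined, since $\Omega$ is locally close to a half-plane. Finally, the boundary crosses the row of a cut cell in at most three chords, whose vertical projections add up to one. ∎

We now define the row scaling. Let $k_e$ be the coefficient of $D_ev$ in (6). For a triangle $T$, let $k_T$ be the sum of $k_e$ over its two partial faces. Set

$$
\theta_T=\frac{k_T}{k_T+\kappa_T\ell_Ts_T}\quad\text{for triangles in }\mathcal T_D,\qquad \theta_T=1\quad\text{otherwise}.
$$

Since $k_T\ge(\frac12-Ch)\kappa_T\ell_T$, we have $\frac17\le\theta_T\le1$. With $\Theta=\operatorname{diag}(\theta_T)$, define

$$
a_h(v,w)=m_h(v,\Theta w).
$$

The scaling does not change the solution of (8). Since $\alpha_e\le\omega_T$, the quantities $|||v|||$ and $|||\Theta v|||$ are uniformly equivalent.

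Let $\mathsf Dv$ be the vector with entries $\sqrt{\alpha_e}\,D_ev$ and $\sqrt{\ell_T}\,v_T$, $T\in\mathcal T_D$, so that $|||v|||=|\mathsf Dv|_{\ell^2}$. Every triangle is joined to a regular cell by a face of aperture $\ell_T$. Lemma 1 therefore gives a representation

$$
a_h(v,w)=\sum_{\sigma,\tau}a_{\sigma\tau}\,\mathsf D_\sigma v\,\mathsf D_\tau w,\qquad |a_{\sigma\tau}|\le C,\qquad a_{\sigma\tau}=0\ \text{ if }\operatorname{dist}(\sigma,\tau)>Ch. \tag{9}
$$

**Lemma 2 (energy identity).** *Let $\psi=\Theta v$. For a regular cell put $\bar\psi_T=\psi_T$. For a triangle, let $\bar\psi_T$ be the mean of $\psi$ in its two neighbors, with weights $k_e/k_T$. Then, with $G_T=q_T(\psi)-s_T\bar\psi_T$,*

$$
a_h(v,v)=\sum_eF_e(\psi)D_e\psi+\sum_{T\in\mathcal T_D}\kappa_T\ell_T\big(s_T\psi_T^2+G_T\psi_T\big). \tag{10}
$$

**Proof.** We have $a_h(v,v)=m_h(\psi,\psi)+m_h(v-\psi,\psi)$. The function $v-\psi$ equals $\kappa_T\ell_Ts_T\psi_T/k_T$ in triangles of $\mathcal T_D$ and vanishes elsewhere. A triangle has no full face, and by Lemma 1(b) it belongs to no Dirichlet stencil. Its indicator function therefore satisfies $m_h(\mathbf 1_T,\psi)=k_T(\psi_T-\bar\psi_T)$. Summing over the triangles gives (10). ∎

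The gain from the scaling is that, for a triangle, $G_T$ does not involve the value in the triangle itself.

## 4. Theoretical analysis

We begin with the inequality on which stability rests. In standard position, write

$$
H_{ik}=\psi_{i+1,k}-\psi_{i,k},\qquad V_{ik}=\psi_{i,k+1}-\psi_{i,k},
$$

and define

$$
\begin{aligned}
N_T={}&(1-\tfrac t2)H_{00}^2+\tfrac t2H_{01}^2+(1-t)H_{10}^2+tH_{11}^2+\beta V_{00}^2\\
&+\tfrac14V_{1,-1}^2+\tfrac35V_{10}^2+\tfrac18V_{11}^2
+\tfrac1{10}V_{2,-1}^2+\tfrac3{10}V_{20}^2+\tfrac12V_{21}^2+\tfrac1{10}V_{22}^2.
\end{aligned}
$$

Here $\beta=\frac58$ for a pentagon and $\beta=\frac58t^2$ for a trapezoid. For a triangle we omit the terms in $H_{00}$ and $V_{00}$. We omit the term in $V_{1,-1}$ when the interpolation in column 1 is centered in row 1.

**Lemma 3 (bound for one cut cell).** *Let $\kappa=1$, $\hat{\mathbf b}_T=\mathbf b_T$ and $t>0$. If $T$ is not a paired triangle, then*

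$$
G_T^2\le3.94\,s_TN_T. \tag{11}
$$

**Proof.** *Step 1: expansion of $G_T$.* Write $s=s_T$ and

$$
\psi^{(1)}=\psi_{10}+\sum_k\iota_kV_{1k},\qquad \psi^{(2)}=\psi_{20}+\sum_k\jmath_kV_{2k}.
$$

The nonzero coefficients $\iota_k$ are

$$
\begin{aligned}
&\iota_{-1}=\tfrac12y(1-y),&&\iota_0=\tfrac12y(1+y)&&\text{(centered in row 0)},\\
&\iota_0=\tfrac12y(3-y),&&\iota_1=\tfrac12y(y-1)&&\text{(centered in row 1)}.
\end{aligned}
$$

For these two centerings, the $\jmath_k$ are the same functions of $z$.

For a regular cell put $\lambda=t/2$. The identities $H_{i0}+V_{i+1,0}=V_{i0}+H_{i1}$ give

$$
\begin{aligned}
G_T={}&s\big[(1-\lambda)H_{00}+\lambda V_{00}\big]+s\lambda H_{01}-B\big[(1-t)H_{10}+tH_{11}\big]\\
&+A\big[\iota_{-1}V_{1,-1}+\mu V_{10}+\iota_1V_{11}\big]-B\Big[\sum_k\jmath_kV_{2k}-tV_{20}\Big],
\end{aligned} \tag{12}
$$

where $\mu=\iota_0-(1-B^2)\lambda-B^2t$.

For a triangle, $\bar\psi_T-\psi_T=(1-\lambda)H_{00}+\lambda V_{00}$ with

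$$
\lambda=\frac{t(1+t\ell)}{1+\ell+t(1+t\ell)}\in\Big[\frac t2,\frac t{1+t}\Big].
$$

Hence (12) holds with this $\lambda$ and without the first bracket.

The Cauchy–Schwarz inequality now yields

$$
G_T^2\le A^2\big[\varrho(1-B^2)^2+K_1+B^4(1+K_2)\big]N_T,
$$

where

$$
K_1=4\iota_{-1}^2+\tfrac53\mu^2+8\iota_1^2,\qquad
K_2=10\jmath_{-1}^2+\tfrac{10}3(\jmath_0-t)^2+2\jmath_1^2+10\jmath_2^2.
$$

The number $\varrho$ equals $\frac75$ for a trapezoid, $1+\frac25t^2$ for a pentagon, and $2\lambda^2/t$ for a triangle. Since $s=A^2B(1-B^2)$, it suffices to prove

$$
K_2\le2,\qquad K_1\le\Phi_\varrho(B):=3.94\,B(1-B^2)-3B^4-\varrho(1-B^2)^2. \tag{13}
$$

*Step 2: the bound on $K_2$.* By (3), $(2z-1)/3\le t\le(2z+1)/5$.

- For center 0, we have $|\jmath_{-1}|\le\frac38$, $\jmath_0-t\le\frac38$, and $t-\jmath_0\le\frac15-\frac z{10}-\frac{z^2}2<\frac38$. Thus $K_2\le\frac{15}8$.
- For center 1 and $z\le\frac32$, we have $|\jmath_1|\le\frac38$ and $-\frac38\le\jmath_0-t\le\frac13+\frac56z-\frac12z^2\le\frac{49}{72}$. Thus $K_2<1.83$.

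In the remaining cases $z=2-\eta$ with $0\le\eta\le\frac12$, and $1-t\le\frac23\eta$.

- For center 1, $0\le\jmath_0-t\le\frac76\eta$ and $0\le\jmath_1\le1-\eta$. Thus $K_2\le2-4\eta+7\eta^2\le2$.
- For center 2, $\jmath_0=1$, $\jmath_1=1-\frac12\eta(1+\eta)$ and $\jmath_2=-\frac12\eta(1-\eta)$. Thus $K_2\le\frac{40}{27}\eta^2+2(1-\frac\eta2)^2+\frac58\eta\le2$.

*Step 3: the bound on $K_1$.* For $0\le\varrho\le\frac75$, the function $\Phi_\varrho$ is concave on $[\frac13,\frac35]$. Its minimum on an interval is therefore attained at an endpoint. This gives the last column of the following table, in which centers refer to column 1.

| Case | Range of $B$ | $\varrho\le$ | $\lvert\mu\rvert\le$ | $K_1\le$ | $\Phi_\varrho\ge$ |
|---|---|---|---|---|---|
| (a) regular, $\xi\le3/5$ | $[1/3,3/8]$ | $7/5$ | $0.065$ | $0.022$ | $0.024$ |
| (b) regular, $\xi\ge3/5$, center 0, $y\ge0$ | $[3/8,3/5]$ | $7/5$ | $1/4$ | $0.167$ | $0.176$ |
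| (c) regular, $y<0$ | $[1/2,3/5]$ | $47/45$ | $1/4$ | $0.667$ | $0.696$ |
| (d) regular, center 1, $\xi\le1$ | $[4/9,1/2]$ | $7/5$ | $49/128$ | $0.370$ | $0.386$ |
| (e) regular, center 1, $\xi\ge1$ | $[1/2,3/5]$ | $7/5$ | $15/32$ | $0.492$ | $0.502$ |
| (f) triangle, $t\le1/2$ | $[1/3,1/2]$ | $4/9$ | $5/8$ | $0.777$ | $0.779$ |
| (g) triangle, $t\ge1/2$ | $[1/3,1/2]$ | $1/2$ | $19/32$ | $0.713$ | $0.735$ |

We verify the other columns. For regular cells, $\mu=\iota_0-\frac t2(1+B^2)$.

In case (a) the cell is a trapezoid with $t\le\frac15$ and $0\le y\le\frac3{25}$. Hence $0\le\iota_{-1}\le0.06$ and $|\mu|=\frac t2\,|\xi(1+y)-1-B^2|\le0.065$.

In cases (b) and (c), (3) gives $t\le(1+2y)/3$, so

$$
\mu\ge\tfrac12y(1+y)-\tfrac34t\ge-\tfrac14.
$$

In (b), (4) gives $t\ge\frac23y$, so $\mu\le\frac12y(1+y)-\frac13y\le\frac5{24}$. In (c), $\mu\le0$, and the cell is a pentagon with $t<\frac13$.

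In cases (d) and (e), $\mu\ge\frac58-\frac34$. In (d), the inequalities $\frac12\le y\le(2\xi-1)\xi$ force $\xi\ge\frac45$. Also $t\ge y/\xi$ and $(1+B^2)/\xi\ge\frac54$, so $\mu\le\frac12y(\frac74-y)\le\frac{49}{128}$.

In (e), put $\eta=1-t$. By (4), $1-y\ge\frac12\eta(1+\eta)$. Therefore $1-\iota_0=\frac12(1-y)(2-y)\ge\frac14\eta+\frac38\eta^2$, and

$$
\mu\le\iota_0-\tfrac58t\le\tfrac38(1+\eta-\eta^2)\le\tfrac{15}{32}.
$$

In cases (f) and (g), $\varrho\le2t/(1+t)^2$. Since $\frac t2\le y\le\frac12(1+t)$, we have

$$
\tfrac t4\le\iota_0\le\tfrac18(1+t)(5-t),\qquad \tfrac t2\le(1-B^2)\lambda+B^2t\le\tfrac38+\tfrac t4.
$$

Hence $-\frac38\le\mu\le\frac18(5-t^2)$.

Finally, $4\iota_{-1}^2+8\iota_1^2$ is at most $0.0144$ in (a), $\frac1{16}$ in (b), $\frac9{16}$ in (c), and $\frac18$ otherwise. This gives the column for $K_1$ and proves (13). ∎

**Theorem 1 (stability in the natural norm).** *For $h\le h_0$, every position of the grid and every grid function $v$,*

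$$
a_h(v,v)\ge\epsilon\,|||v|||^2.
$$

*In particular, (8) has a unique solution, up to a constant if $\Gamma_D=\emptyset$.*

**Proof.** We use (10). The full faces contribute $E=\sum_{e\text{ full}}\kappa(\mathbf x_e)(D_e\psi)^2$. We show that the remaining terms consume only a fixed fraction of $E$.

*Step 1: two elementary inequalities.* Suppose that $\kappa=1$. For a partial face with $e'$ full, write $D=D_e\psi$, $D'=D_{e'}\psi$ and $\alpha=\alpha_e$. Then

$$
F_e(\psi)D=\tfrac{\alpha(1+\alpha)}2D^2+\tfrac{\alpha(1-\alpha)}2DD'
\ge\max\Big\{\epsilon\alpha D^2-\tfrac1{70}D'^2,\ \ \alpha^2D^2-\tfrac1{32}D'^2\Big\}. \tag{14}
$$

The first bound holds because $\alpha(1-\alpha)^2/(8(1+\alpha))$ has maximum $0.01417\ldots<\frac1{70}$, attained at $\alpha=(\sqrt{17}-3)/4$. The second follows from $DD'\ge-D^2-\frac14D'^2$. We use the first bound on faces of triangles and the second on all other partial faces. If $e'$ is partial, the first bound holds without the term in $D'$.

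Next, (11) and Young's inequality imply

$$
s_T\psi_T^2+G_T\psi_T\ge10^{-4}\psi_T^2-0.9851\,N_T. \tag{15}
$$

*Step 2: reduction to short pieces of the boundary.* For a cut cell $T$ we define three quantities.

- $Q_T$ is its boundary term in (10), if any, plus half of the terms of its two partial faces.
- $P_T$ is the sum of $\ell_T\psi_T^2$, if $T\in\mathcal T_D$, and of $\alpha_e(D_e\psi)^2$ over its two partial faces, if $T$ is a triangle.
- $|\psi|_T^2$ is the part of $|||\psi|||^2$ located within $Ch$ of $T$.

Let $W$ be a set of $R$ consecutive cut cells, and let $\partial W$ consist of its two end cells. Let $E_W$ be the part of $E$ within $5h$ of $W$. We claim that

$$
\sum_{T\in W}Q_T\ge\epsilon\sum_{T\in W}P_T-(1-\epsilon)E_W-C\sum_{T\in\partial W}|\psi|_T^2-C_R\sqrt h\sum_{T\in W}|\psi|_T^2, \tag{16}
$$

where only $C_R$ depends on $R$.

Assume (16) for the moment. Each cut cell belongs to $R$ such sets and is an end cell of two. Each full face occurs in at most $R+C$ of the sums $E_W$. Summing over $W$ and dividing by $R$ gives

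$$
a_h(v,v)\ge\epsilon\Big(E+\sum_TP_T\Big)-C\big(R^{-1}+C_R\sqrt h\big)|||\psi|||^2.
$$

By Lemma 1(c), $E$ controls the differences across partial faces between regular cells. Hence $|||\psi|||^2\le C(E+\sum_TP_T)$. Choosing first $R$ large and then $h_0$ small proves the theorem.

It remains to prove (16). Changes of order $h$ in the coefficients are absorbed by its last term. We may thus freeze $\kappa$, normalize it to $1$, and take $\hat{\mathbf b}_T=\mathbf b_T$. The term on $\partial W$ allows us to count partial faces near the ends of $W$ with their whole weight.

We call the coefficient of $(D_e\psi)^2$ in $\sum_{T\in W\cap\mathcal T_D}\ell_TN_T$ the *load* on $e$. Choose the axes so that the inward normal at one point near $W$ is a positive multiple of $(1,t_0)$, with $0\le t_0\le1$. Near $W$, the slopes of the normals to $\Gamma$ and to the chords differ from $t_0$ by at most $C_Rh$. There are three possibilities.

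*Step 3: all slopes lie in $(0,1)$.* The signed distance, taken positive in $\Omega$, then increases in both coordinate directions. We use two facts.

- The numbers $\ell_T$ in one row add up to one.
- No cut cell lies strictly above and strictly to the right of another cut cell.

Consider a horizontal difference. If some cut cell sees it as $H_{00}$, then none sees it as $H_{11}$, and its load is at most $(1-\frac{t_0}2)+\frac{t_0}2+O(h)$. Otherwise its load is at most $(1-t_0)+t_0+O(h)$.

Consider a vertical difference. Let $m$ be the smallest index for which a cut cell sees it as $V_{1m}$, $m\in\{-1,0,1\}$, counting $V_{00}$ as $m=0$. Then no cut cell sees it as $V_{2k}$ with $k>m$. Summing row by row bounds its load as follows.

| $m=-1$ | $m=0$ | $m=1$ | no such $m$ |
|---|---|---|---|
| $\frac14+\frac58+\frac18$ | $\frac1{10}+\frac58+\frac18$ | $\frac1{10}+\frac3{10}+\frac12$ | $\frac1{10}+\frac3{10}+\frac12+\frac1{10}$ |

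Thus every load is at most $1+O(h)$. If the difference is $V_{10}$ for a trapezoid, then $\frac58$ is replaced by $\frac35$, and the load is at most $\frac{39}{40}$.

The partial faces are the top faces of trapezoids and the right and top faces of triangles. Each full face serves as $e'$ for at most one of them. By (14) and (15), the total amount taken from a full face is, up to $O(h)$, at most

$$
\max\Big\{0.9851+\tfrac1{70},\ \ \tfrac{39}{40}\cdot0.9851+\tfrac1{32}\Big\}<1. \tag{17}
$$

Only two kinds of terms in $N_T$ involve partial faces. The first is $V_{00}$ for a trapezoid. Its load $\frac58t^2$ is covered by $\alpha^2\ge t^2$ in (14).

The second is $V_{1,-1}$ for a triangle with $y\le\frac12$. By Lemma 1(b), this face is the top of a trapezoid. By (5), its aperture is $1-t(1-\ell)+O(h)\ge\frac34-O(h)$. Its total load is at most $\frac14+\frac58(0.62)^2+O(h)<\frac12$, which is again covered by $\alpha^2$. This proves (16) in the present case.

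*Step 4: all slopes are $1+O(h)$.* Some cells may now interpolate along rows and others along columns. By (3), both choices give $q_T=A\psi_{11}-B\psi_{22}$ up to coefficients of size $O(h)$. To the same accuracy,

$$
G_T=\tfrac s2\,(H_{00}+V_{00}+H_{01}+V_{10})-B\,(H_{11}+V_{21}),
$$

with $H_{00}$ and $V_{00}$ omitted for triangles. We redefine $N_T$ by giving the weight $\frac12$ to each difference that appears.

For a regular cell we may assume $\xi\ge1$. Then $1\le s\le\frac32$, $sB\le\frac34$ and $B\le\frac35$, so

$$
G_T^2\le(2s^2+4B^2)N_T\le(2s^2+1.8/s)N_T\le3.8\,sN_T.
$$

For a triangle, $\frac32\le s\le\frac83$ and $G_T^2\le(s^2+1)N_T\le3.8\,sN_T$. Hence (15) holds.

The second fact in Step 3 remains true. It shows that at most two cells use any given difference, so all loads are at most one. The only partial faces used are top or right faces of trapezoids. They have aperture $1-O(h)$ and load at most $\frac12$. On them $F_e(\psi)=D_e\psi$ up to $O(h)$, so nothing need be taken from $e'$. The first number in (17) then gives (16).

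*Step 5: all slopes are $O(h)$.* The slopes may now change sign, and paired triangles may occur. Each row contains either a trapezoid, or a triangle and a pentagon. Its numbers $\ell_T$ still add up to one. Up to $O(h)$, a trapezoid has $y=0$, a triangle has $\xi=\frac12$, and a pentagon has $\xi=\frac32$.

For a triangle in standard position, replacing $\bar\psi_T$ by $\psi_{10}$ changes (10) by at most

$$
Ct\ell\,(|H_{00}|+|V_{00}|)\,|\psi_T|\le C\sqrt t\,|\psi|_T^2.
$$

An interpolation can fail to be centered in row 0 only for a triangle with $\ell=O(h)$. For such a cell, Young's inequality absorbs $\ell G_T\psi_T$ into the penalty and the last term of (16). In all other cells, up to $O(h)$,

$$
G_T=sH_{00}-BH_{10}+\sum_{k=-1,0}\iota_k\,(AV_{1k}-BV_{2k}),\qquad \iota_{-1}^2+\iota_0^2\le\tfrac5{32}.
$$

The sum is absent for trapezoids, and $H_{00}$ is absent for triangles.

We redefine $N_T$ with weight $\frac9{10}$ on the horizontal differences that appear and $\frac25$ on the vertical ones. The Cauchy–Schwarz constant is then at most $\frac{10}9(s^2+B^2)\le3.4s$ for a trapezoid, $2.9$ for a pentagon, and $3.7$ for a triangle. Since $s>1$, (11) and (15) hold.

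These weights are invariant under vertical reflection, so the signs of the slopes do not matter. A horizontal difference has load at most $\frac9{10}$ and loses at most $\frac2{70}$ through (14). A vertical difference has load at most $\frac45$ and loses at most $\frac1{32}$. The only partial faces used are those of $V_{1,-1}$ for triangles. They lie between regular cells and have aperture $1-O(h)$, so (14) covers their load. This completes the proof of (16). ∎

**Remark 3.** The proof never uses how the cut cells are divided between $\mathcal T_D$ and $\mathcal T_N$. Theorem 1 therefore also holds when the type of boundary condition changes along a component of $\Gamma$.

To pass from stability to error estimates, we associate a function on $\Omega$ with each grid function. Take a Lipschitz partition of unity $\{\chi_T\}$ on $\overline\Omega$, indexed by the full cells, with $\chi_T$ supported within $Ch$ of $T$ and $|\nabla\chi_T|\le C/h$. Set $v^*=\sum_Tv_T\chi_T$. By Lemma 1(c), for any cell $T$ within $O(h)$ of $\mathbf x$,

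$$
h|\nabla v^*(\mathbf x)|+\sqrt{\omega_T}\,|v^*(\mathbf x)-v_T|\le C\max_{\operatorname{dist}(\sigma,\mathbf x)\le Ch}|\mathsf D_\sigma v|. \tag{18}
$$

For $\mathbf x\in\Gamma_D$, the right-hand side also bounds $|v^*(\mathbf x)|$. The trace inequality in $W^{1,1}(\Omega)$ then gives

$$
h^2\sum_T\omega_T|w_T|+h\sum_{T\text{ cut}}\omega_T|w_T|\le Ch\,|\mathsf Dw|_{\ell^1}+C\|w^*\|_{L^1(\Omega)}. \tag{19}
$$

By Poincaré's inequality, the last term can be dropped if $\Gamma_D\neq\emptyset$ or if $w^*$ has mean zero. Also, $h|\mathsf Dw|_{\ell^1}\le C|||w|||$.

Let $I_hu$ consist of the values of $u$ at the cell centers, with one exception. A paired triangle has one face $e$ on which (6) omits the interpolation. We choose the value in that triangle so that $h^{-1}D_eI_hu$ equals the corresponding derivative of $u$ at $\mathbf x_e$. This changes the value by $O(h^2)$.

**Lemma 4 (consistency).** *Let $u\in C^4(\overline\Omega)$ and $r=M(I_hu-u_h)$. Then*

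$$
|r_T|\le Ch^4\|u\|_{C^4}\ \text{ in full cells},\qquad
|r_T|\le C\big(\omega_Th^3\|u\|_{C^4}+\ell_T\delta_h\big)\ \text{ in cut cells}.
$$

*The term in $\delta_h$ is present only in $\mathcal T_D$.*

**Proof.** This is the truncation analysis of [16], together with the geometric errors (2). In full cells the scheme is the usual five-point formula.

In a cut cell we compare it with the divergence theorem on $K_T$. Each face flux has error $O(\alpha_eh^3)$. On the common face of two paired triangles, the change in $I_hu$ adds $O(\alpha_eh^2)$. This is $O(\omega_Th^3)$ by Lemma 1(a).

The formula for the normal derivative is exact for quadratics, so the Dirichlet flux has error $O(\ell_T(h^3+\delta_h))$. By (2), the Neumann flux has error $O(\ell_Th^3)$. The source has error $O(h|K_T|)$, and $|K_T|\le\omega_Th^2$.

If $\Gamma_D=\emptyset$, we sum these errors and use $m_h(\cdot,1)=0$. This shows that the constant subtracted from $f_T$ is $O(h^2)$, which leaves the bounds unchanged. ∎

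**Theorem 2 (convergence in the natural norm).** *If $u\in C^4(\overline\Omega)$, then*

$$
|||u_h-I_hu|||\le C\big(h^2\|u\|_{C^4}+h^{-1/2}\delta_h\big).
$$

**Proof.** Let $v=I_hu-u_h$. If $\Gamma_D=\emptyset$, normalize it so that $v^*$ has mean zero. There are $O(h^{-1})$ cut cells, so Theorem 1, Lemma 4 and (19) give

$$
\epsilon\,|||v|||^2\le\sum_T\theta_Tr_Tv_T\le C\big(h^2\|u\|_{C^4}+h^{-1/2}\delta_h\big)\,|||v|||.\qquad∎
$$

We turn to pointwise estimates. Since $M$ has positive off-diagonal entries, the usual comparison argument is not available. We localize the energy estimate instead.

**Lemma 5 (local energy inequality).** *Let $\eta$ be a grid function with $0\le\eta\le1$, and let $\operatorname{osc}_T\eta$ be its oscillation within $Ch$ of $T$. For every $w$,*

$$
|||\eta w|||^2+|||\eta^2w|||^2\le C\,|a_h(w,\eta^2w)|+C\mathcal N^2,\qquad
\mathcal N^2=\sum_T\omega_T(\operatorname{osc}_T\eta)^2w_T^2.
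$$

**Proof.** Fix a pair $\sigma,\tau$ with $a_{\sigma\tau}\ne0$ in (9). It involves at most four cells. On these cells, let $\eta_0$ be one value of $\eta$, let $o$ be the oscillation of $\eta$, and let $n=o\max\sqrt{\omega_T}\,|w_T|$. For both indices,

$$
\mathsf D(\eta w)=\eta_0\mathsf Dw+O(n),\qquad
\mathsf D(\eta^2w)=\eta_0^2\mathsf Dw+O\big((\eta_0+o)n\big),\qquad
o\,|\mathsf Dw|\le2n.
$$

Consequently,

$$
\big|\mathsf D_\sigma w\,\mathsf D_\tau(\eta^2w)-\mathsf D_\sigma(\eta w)\,\mathsf D_\tau(\eta w)\big|
\le Cn\big(|\mathsf D_\sigma(\eta w)|+|\mathsf D_\tau(\eta w)|+n\big).
$$

Summing gives $a_h(\eta w,\eta w)\le|a_h(w,\eta^2w)|+C\mathcal N(|||\eta w|||+\mathcal N)$. The same relations give $|||\eta^2w|||\le C(|||\eta w|||+\mathcal N)$. The result follows from Theorem 1 and Young's inequality. ∎

The next proof is a discrete version of Widman's hole-filling argument [22].

**Lemma 6 (bounded solutions).** *Suppose that $|a_h(v,w)|\le h|\mathsf Dw|_{\ell^1}$ for all $w$. If $\Gamma_D=\emptyset$, suppose also that $v^*$ has mean zero. Then $|v_T|\le C$ in all regular cells.*

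**Proof.** Theorem 1 gives $|||v|||\le C$. Let $\mathcal B_\rho$ be the disk of radius $\rho$ about a point $\mathbf x$, and let $\mathcal E(\rho)$ be the part of $|||v|||^2$ located in it. Assume $Kh\le\rho\le\rho_0$, with $K$ large and $\rho_0$ small. Assume also that either $\mathbf x\in\Gamma$ or $\mathcal B_{4\rho}\subset\Omega$.

Let $U=\Omega\cap(\mathcal B_{7\rho/2}\setminus\mathcal B_{3\rho/2})$. Put $m=0$ if $\mathbf x\in\Gamma_D$, and otherwise let $m$ be the mean of $v^*$ on $U$. We apply Lemma 5 to $w=v-m$, with a cutoff $\eta$ that equals one on $\mathcal B_{2\rho}$, vanishes outside $\mathcal B_{3\rho}$, and has slope at most $1/\rho$.

The set $U$ is an annulus or nearly a half-annulus. We use Poincaré's inequality on $U$, including its boundary term when $\mathbf x\in\Gamma_D$. Together with (18), it gives

$$
\mathcal N^2\le C\big(\mathcal E(4\rho)-\mathcal E(\rho)\big).
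$$

If $m\ne0$, the support of $\eta$ contains no Dirichlet cell. In all cases, therefore,

$$
|a_h(w,\eta^2w)|=|a_h(v,\eta^2w)|\le C\rho\,|||\eta^2w|||.
$$

It follows that $\mathcal E(\rho)\le C(\mathcal E(4\rho)-\mathcal E(\rho))+C\rho^2$, and hence

$$
\mathcal E(\rho)\le\frac C{1+C}\,\mathcal E(4\rho)+\rho^2.
$$

Iteration gives $\mathcal E(\rho)\le C\rho^{2\epsilon}$ for disks centered on $\Gamma$. For any other center, disks of radius at least $\frac14\operatorname{dist}(\mathbf x,\Gamma)$ lie in boundary disks of comparable radius. The interior iteration treats the smaller disks.

By (18), $\int_{\Omega\cap\mathcal B_\rho}|\nabla v^*|^2\le C\rho^{2\epsilon}$ for all disks, including those with $\rho<Kh$. Morrey's lemma [12, Section 7.9] states that such a bound controls the $C^{0,\epsilon}$ seminorm. Since $\|v^*\|_{L^2(\Omega)}\le C$ by Poincaré's inequality, $v^*$ is bounded. We conclude with (18). ∎

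**Theorem 3 (stability in the maximum norm).** *Every grid function $v$, with $r=Mv$, satisfies*

$$
\|v\|_\infty\le C\Big(h^{-2}\max_{T\text{ full}}|r_T|+h^{-1}\max_{T\in\mathcal T_N}\frac{|r_T|}{\omega_T}+\max_{T\in\mathcal T_D}\frac{|r_T|}{\omega_T}\Big). \tag{20}
$$

*If $\Gamma_D=\emptyset$, this holds after a constant is subtracted from $v$.*

**Proof.** In the equation of a triangle, the diagonal entry $k_T$ is comparable to $\omega_T$. The entries for regular cells are $O(\omega_T)$. By Lemma 1(a), the entry for a neighboring triangle is $O(h\omega_T)$. Hence

$$
\|v\|_\infty\le C\max_{T\text{ regular}}|v_T|+C\max_{T\text{ triangle}}|r_T|/\omega_T. \tag{21}
$$

We normalize the bracket in (20) to be at most one and split $r$ by linearity.

*Step 1: $r$ vanishes on $\mathcal T_D$.* By (19), $|a_h(v,w)|=|\sum_Tr_Tw_T|\le Ch|\mathsf Dw|_{\ell^1}$. If $\Gamma_D=\emptyset$, we first subtract the mean of $w^*$ from $w$, which is allowed because $\sum_Tr_T=0$. Lemma 6 and (21) give the result.

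*Step 2: $r$ is supported on $\mathcal T_D$, and $\Gamma_N=\emptyset$.* In a full cell, $v_T$ is a convex combination of the values in four regular neighbors. The maximum $X$ of $|v|$ over regular cells is therefore attained in a regular cut cell, with center $\mathbf x_0$. By (21), $\|v\|_\infty\le C(X+1)$.

For $R\ge2$, take

$$
\eta(\mathbf x)=\min\Big\{1,\ \Big(1-\frac{\log\big(|\mathbf x-\mathbf x_0|/(Kh)\big)}{\log R}\Big)_+\Big\}.
$$

For a fixed large $K$, Lemma 1(c) gives $X\le C|||\eta v|||$. Moreover, $\sum_T(\operatorname{osc}_T\eta)^2\le C/\log R$ and $|a_h(v,\eta^2v)|\le CR^2\|v\|_\infty$. Lemma 5 yields

$$
X^2\le CR^2(X+1)+\frac{C}{\log R}(X+1)^2.
$$

A sufficiently large fixed $R$ gives $X\le C$.

*Step 3: $r$ is supported on $\mathcal T_D$, and $\Gamma_N\ne\emptyset$.* Let $v^0$ solve the system with the same $r$ but with Dirichlet conditions on all of $\Gamma$. By Step 2, $\|v^0\|_\infty\le C$. Fix a smooth function $\chi$ equal to one near $\Gamma_D$ and to zero near $\Gamma_N$. Then $M(\chi v^0)=r+\tilde r$, where $\tilde r$ is supported on full cells and

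$$
\tilde r_T=\sum_{T'\sim T}\kappa(\mathbf x_e)\big(\chi(T)-\chi(T')\big)v^0_{T'}.
$$

Here $e$ is the face between the neighbors $T$ and $T'$, and $\chi$ is evaluated at cell centers. Collecting the coefficient of each $v^0_{T'}$ and using (19), we obtain

$$
\Big|\sum_T\tilde r_Tw_T\Big|\le Ch^2\sum_{T\text{ full}}|w_T|+Ch|\mathsf Dw|_{\ell^1}\le Ch|\mathsf Dw|_{\ell^1}.
$$

Lemma 6 and (21) now bound $v-\chi v^0$. ∎

**Remark 4.** Suppose that $\Gamma_D\neq\emptyset$. For $f=0$ and $h_N=0$, (20) is the weak maximum principle $\|u_h\|_\infty\le C\max_T|g_T|$. It also shows that, after row $T$ is divided by $\omega_T$, the condition number in the maximum norm is $O(h^{-2})$, regardless of the size of the cut cells.

**Theorem 4 (pointwise error estimates).**

(a) *If $u\in C^4(\overline\Omega)$, then*

$$
\|u_h-I_hu\|_\infty\le C\big(h^2\|u\|_{C^4}+\delta_h\big),
$$

*up to an additive constant in $u_h$ if $\Gamma_D=\emptyset$. The same bound holds with the cell-center values of $u$ in place of $I_hu$.*

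(b) *Let $\Gamma_N=\emptyset$, $u\in C^6(\overline\Omega)$ and $\delta_h=O(h^3)$. Define $u_2$ by*

$$
-\nabla\cdot(\kappa\nabla u_2)=\varphi:=\frac1{24}\sum_{i=1}^2\Big(\partial_i^3(\kappa\partial_iu)+\partial_i(\kappa\partial_i^3u)\Big)\ \text{ in }\Omega,\qquad u_2=0\ \text{ on }\Gamma.
$$

*Then, with $u_2$ extended and evaluated at cell centers,*

$$
\|u_h-I_hu-h^2u_2\|_\infty=O(h^3).
$$

*Consequently, $u_h-I_hu=O(h^3)$ in all cut cells, and $h^{-1}D_e(u_h-I_hu)=O(h^2)$ on all faces. The computed normal derivative has error $O(h^2)$ on every chord.*

**Proof.** Part (a) follows from Theorem 3 and Lemma 4.

For (b), Schauder theory gives $u_2\in C^3(\overline\Omega)$. In full cells, Taylor's formula yields

$$
M(I_hu-u_h)=-h^4\varphi+O(h^5),\qquad Mu_2=h^2\varphi+O(h^3).
$$

In cut cells $|(Mu_2)_T|\le C\omega_Th$, because $u_2$ is Lipschitz and vanishes on $\Gamma$. Thus $M(I_hu+h^2u_2-u_h)$ is $O(h^5)$ in full cells and $O(\omega_Th^3)$ in cut cells. Theorem 3 gives the expansion. The remaining statements follow because $D_eu_2=O(h)$ on all faces and $u_2=O(h)$ within $O(h)$ of $\Gamma$. ∎

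## 5. The heat equation

On a fixed domain, the method of [19] discretizes $\partial_tu-\nabla\cdot(\kappa\nabla u)=f$ by adding $\sum_T|K_T|\,\dot u_{h,T}\,w_T$ to the left-hand side of (8). No compatibility correction is needed. The spatial operator is $L_h=\operatorname{diag}(|K_T|)^{-1}M$, and its norm can be arbitrarily large for a given $h$.

We use the inner product

$$
(v,w)_h=\sum_T\theta_T|K_T|\,v_T\overline{w_T}.
$$

Its norm $\|\cdot\|_h$ is within a factor $\sqrt7$ of the usual volume-weighted norm.

**Theorem 5 (spectrum and unconditional stability).** *Let $h\le h_0$.*

(a) *The numerical range of $L_h$, and hence its spectrum, lies in a sector $|\operatorname{Im}\zeta|\le C\operatorname{Re}\zeta$.*

(b) *Let $\mathcal R$ be a rational function with $|\mathcal R|\le1$ on the closed left half-plane. Then $\|\mathcal R(-\Delta t\,L_h)\|_h\le1$ for every time step $\Delta t>0$.*

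(c) *If $u$ is smooth, $\delta_h=0$ and $u_h(0)=I_hu(0)$, then the semidiscrete solution satisfies $\|u_h-I_hu\|_h=O(h^2)$ on bounded time intervals.*

**Proof.** For complex $v$ we have $(L_hv,v)_h=a_h(v,\bar v)$. By Theorem 1, its real part is at least $\epsilon|||v|||^2$. By (9), its modulus is at most $C|||v|||^2$. This proves (a).

Von Neumann's theorem [13, Section IV.11] states that if $\operatorname{Re}(Zv,v)\le0$ for all $v$, then $\|\mathcal R(Z)\|\le\sup_{\operatorname{Re}\zeta\le0}|\mathcal R(\zeta)|$. This gives (b).

For (c), put $v=I_hu-u_h$. The residual satisfies the bounds of Lemma 4, since the time derivative can be treated like the source term. We test with $\Theta v$ and use (19) together with $\|v^*\|_{L^1(\Omega)}\le C\|v\|_h$. This gives

$$
\frac12\frac{d}{dt}\|v\|_h^2+\epsilon\,|||v|||^2\le C(u)\,h^2\big(|||v|||+\|v\|_h\big).
$$

Young's and Gronwall's inequalities complete the proof. ∎

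Part (b) includes the backward Euler and Crank–Nicolson methods. In particular, the Crank–Nicolson instability reported in [19] for moving boundaries cannot occur for a fixed, sufficiently resolved boundary.

## 6. Summary

We have proved that the Johansen–Colella method is stable and second-order accurate for the Neumann and Dirichlet problems on smooth planar domains, uniformly over all cuts. No added penalty, cell merging or removal of small cells is needed. The main step is the coercivity of the scheme after a row scaling, a property known in matrix theory as Lyapunov diagonal stability [14]. The weak maximum principle, the error expansion and the location of the spectrum all follow from it.

The results require a resolved boundary, and we have not estimated $h_0$. For Neumann conditions, second-order accuracy of the gradient is proved in the mean square sense only. Corners, adaptive refinement, interface problems [15] and the three-dimensional scheme [20] are not covered.
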